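\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator*{\Res}{Res}
\begin{document}

\title{Complete eigenstates and exact dynamics of the long range extended Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one dimensional extended Hubbard model with inverse-square interaction and its $SU(m|n)$ generalization. On a ring of any size we construct a complete orthogonal basis of eigenstates, with norms in product form. On the infinite chain we solve the Heisenberg equation of every one-site operator by an explicit series, which converges in norm at all times. It follows that the densities evolve exactly as for free particles from any initial configuration. We also obtain the electron, spin, charge and pair spectral functions in closed form at infinite temperature, for all momenta, frequencies and fillings.
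\end{abstract}

\maketitle

Solvable chains supply much of what is firmly known about strongly correlated electrons. The standard examples are the Hubbard chain \cite{liebwu} and its supersymmetric extension \cite{eks}. Wang and Liu \cite{wangliu} studied the inverse-square version of the latter, which contains the Haldane-Shastry chain \cite{hs} and the long range $t$-$J$ model \cite{ky}. They found Jastrow wavefunctions for the ground state and the uniform excitations, and proposed an asymptotic Bethe ansatz (ABA) for the other energies. In this letter we construct all the eigenstates of this model, and then solve its time evolution.

Much has been learned about such chains in the meantime. The $SU(m|n)$ energies and degeneracies are known \cite{motifs}. Orthogonal eigenbases with norms were found for the spin Calogero-Sutherland model \cite{tu}, and recently for the $SU(2)$ chain by Jiang, Lamers and Miao \cite{jlm}. Exact dynamical correlations are available in the ground state \cite{zeroT}. Away from it there are approximate form factor sums \cite{peysson} and the long wavelength theory of Bulchandani and Ha \cite{bh}, who also found an empirical infinite temperature formula at the smallest momentum of a ring. Bulchandani and Essler \cite{be} have derived an exact transport equation for the continuum Calogero model, and left the chain as an open problem. Here we obtain a basis and its norms for all $SU(m|n)$, Eqs.~(\ref{state})--(\ref{norm}). Our main result is the operator solution (\ref{main}), with its consequences (\ref{density}), (\ref{beta}) and (\ref{electron}). To our knowledge these four formulas are new even in the $SU(2)$ or $t$-$J$ limits.

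Each site carries one of $m$ bosonic or $n$ fermionic species $\alpha$, with sign $\sigma_\alpha=+1$ or $-1$ respectively. In the extended Hubbard model the bosons are the hole $0$ and the localon $2$ (a doubly occupied site), and the fermions are $\uparrow$ and $\downarrow$. On a ring of $L$ sites the Hamiltonian is
\begin{equation}
H=-\sum_{a<b}J_{ab}\Pi_{ab},\qquad
J_{ab}=\frac{(\pi/L)^2}{\sin^2[\pi(a-b)/L]} .
\label{ham}
\end{equation}
The graded permutations $\Pi_{ab}$ represent the symmetric group, and $\Pi_{ab}=\sigma_\alpha$ when both sites carry $\alpha$. For any one-site operator $Y$, even or odd, we have $\Pi_{ab}Y_a=Y_b\Pi_{ab}$, and $\Pi_{ab}$ commutes with $Y_c$ for $c\ne a,b$. We write $E^{\alpha\beta}=|\alpha\rangle\langle\beta|$ and
\begin{equation}
\varepsilon(k)=\tfrac12k(2\pi-k),\qquad 0\le k\le2\pi .
\end{equation}

To construct the eigenstates, we regard the content of every site as a particle, with coordinate $z_i=e^{2\pi ia/L}$ if particle $i$ is at site $a$. Let $R$ be the space of functions of the $L!$ arrangements $(z_1,\dots,z_L)$, with the uniform probability measure, and let $K_{ij}$ exchange $z_i$ and $z_j$. We fix an order of the species. In the sector with $M_\alpha$ particles of species $\alpha$, we divide the labels $i$ into consecutive blocks of sizes $M_\alpha$. This sector is the image of the projector ${\cal S}$ on $R$ that symmetrizes each bosonic block and antisymmetrizes each fermionic block. With $\theta_{ij}=z_i/(z_i-z_j)$,
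\begin{equation}
H=-\frac{\pi^2(L^2-1)}{6L}+\frac{2\pi^2}{L^2}\,h,\qquad
h=2\sum_{i<j}\theta_{ij}\theta_{ji}(1-K_{ij}).
\end{equation}
We use the Hermitian Dunkl operators
\begin{equation}
d_i=\frac{L+1}{2}+\sum_{j<i}\theta_{ij}K_{ij}-\sum_{j>i}\theta_{ji}K_{ij}.
\end{equation}
It is known \cite{bghp} that on $R$ they commute with each other and with $h$. Moreover $K_i\equiv K_{i,i+1}$ satisfies $d_{i+1}=K_id_iK_i+K_i$, and commutes with $h$ and with the other $d_j$.

For each ordering $w=(w_1,\dots,w_L)$ of $1,\dots,L$ we define a function $\psi_w$, up to a phase. We start from $\psi_{(1,\dots,L)}=1$ and apply the moves
\begin{align}
\psi_{w^{(i)}}&=\frac{K_i-1/r}{\sqrt{1-1/r^2}}\,\psi_w,
\qquad r=w_{i+1}-w_i,\quad |r|\ge2,\label{swap}\\
\psi_{(w_2,\dots,w_L,w_1)}&=\rho\,\psi_w,\qquad \rho=Uz_1 .\label{rot}
\end{align}
Here $w^{(i)}$ is $w$ with entries $i$ and $i+1$ exchanged, and $U$ is the cyclic relabeling with $Uz_{i+1}U^{-1}=z_i$. These moves are frozen forms of the recursion for nonsymmetric Jack polynomials \cite{ks}. Given a word $s=(s_1,\dots,s_L)$ of species, let $w(s)$ list the sets $I_\alpha=\{k:s_k=\alpha\}$ one after another, each increasing for a boson and decreasing for a fermion, and put $M_\alpha=|I_\alpha|$. We claim that the $(m+n)^L$ states
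\begin{equation}
\Psi_s={\cal S}\,\psi_{w(s)}
\label{state}
\end{equation}
form an orthogonal eigenbasis of $H$, with energies and norms
\begin{align}
{\cal E}_s&=-\frac{\pi^2(L^2-1)}{6L}+\sum_{k\in D_s}\varepsilon(2\pi k/L),\label{energy}\\
\|\Psi_s\|^2&=\prod_\alpha\frac1{M_\alpha!}
\prod_{\substack{k,l\in I_\alpha\\ k<l}}\Big(1+\frac1{l-k}\Big).\label{norm}
\end{align}
The set $D_s$ consists of those $k<L$ for which either $s_k>s_{k+1}$, or $s_k=s_{k+1}$ is a fermion.

To prove this, let $D(w)$ be the set of $k$ such that $k+1$ precedes $k$ in $w$. We first show that
\begin{equation}
\|\psi_w\|=1,\qquad d_i\psi_w=w_i\psi_w,\qquad
h\psi_w=\sum_{k\in D(w)}k(L-k)\,\psi_w .
\label{joint}
\end{equation}
These hold for the constant function, since $\sum_{j\ne i}\theta_{ij}=(L-1)/2$. If they hold for $w$, the relations above show that $(K_i-1/r)\psi_w$ has $d$-eigenvalues $w^{(i)}$. It is therefore orthogonal to $\psi_w$, and its squared norm is $1-1/r^2$. For $|r|\ge2$ neither $D$ nor the energy changes, so (\ref{swap}) preserves (\ref{joint}). Next, $z_1\theta_{j1}K_{1j}z_1^{-1}=-\theta_{1j}K_{1j}$ gives
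\begin{equation}
d_i\rho=\rho\,d_{i+1}\quad(d_{L+1}\equiv d_1),\qquad
h\rho=\rho\,(h+L+1-2d_1).
\end{equation}
Moving the first letter $k$ to the end adds $k$ to $D$ (if $k<L$) and removes $k-1$ (if $k>1$). This changes the sum in (\ref{joint}) by $L+1-2k$, so (\ref{rot}) also preserves (\ref{joint}).

Every $w$ is reached. If $k\notin D(w)$, moves (\ref{swap}) bring the letters $1,\dots,k$ to the front, and $k$ moves (\ref{rot}) then turn $D$ into $D\cup\{k\}$. Thus every set $D$ occurs. Two orderings with the same $D$ are connected by moves (\ref{swap}), because sorting one into the other never exchanges consecutive integers. We have found $L!$ unit vectors with distinct $d$-eigenvalues, so they form an orthonormal basis of $R$.

Now fix the $M_\alpha$, and let $R_s$ be the span of the $\psi_w$ for which $w$ rearranges $w(s)$ within blocks. These spaces are stable under ${\cal S}$, and $R$ is their orthogonal sum. Suppose that $\Phi=\sum\phi(w)\psi_w\in R_s$ satisfies ${\cal S}\Phi=\Phi$, and let $i,i+1$ lie in block $\alpha$. Taking components of $K_i\Phi=\sigma_\alpha\Phi$ along $\psi_w$ and $\psi_{w^{(i)}}$, we find
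\begin{equation}
|\phi(w^{(i)})|^2=\frac{1-\sigma_\alpha/r}{1+\sigma_\alpha/r}\,|\phi(w)|^2
\qquad\text{if }\sigma_\alpha r\ge1 .
\end{equation}
Every rearrangement is reached from $w(s)$ by such steps. Hence
\begin{equation}
|\phi(w)|^2=|\phi(w(s))|^2\,\frac{c(w)}{c(w(s))},\qquad
c(w)=\prod_\alpha\ \prod_{i<j\text{ in block }\alpha}\Big(1+\frac{\sigma_\alpha}{w_j-w_i}\Big),
\end{equation}
and $\dim{\cal S}R_s\le1$. The number of words $s$ equals the dimension $L!/\prod M_\alpha!$ of the sector, so each ${\cal S}R_s$ has dimension exactly one. The sum of $c(w)$ over all rearrangements is $\prod M_\alpha!$, since as a rational function of the $w_i$ it has no poles and has this limit at infinity. For a unit vector $\Phi$ we conclude that $\|\Psi_s\|^2=|\phi(w(s))|^2=c(w(s))/\prod M_\alpha!$. As $D(w(s))=D_s$, the claim is proved.

Equation (\ref{energy}) agrees with the known spectrum \cite{motifs}. It can be written as $\pi^2(L^2-1)/6L+\frac12\sum_{k\notin D_s}(p_k^2-\pi^2)$ with $p_k=2\pi k/L-\pi$, which is the form predicted by the ABA.

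The construction also yields a selection rule, of the kind found numerically for $SU(2)$ by Talstra and Haldane \cite{th}. For $0<q<L$, the operator $\sum_ae^{2\pi iqa/L}Y_a$ acts as $\sum_iz_i^qY_{(i)}$, where $Y_{(i)}$ affects only the species of particle $i$. Since $\prod_j(1+vz_j)=1-(-v)^L$, the power $(-z_i)^q$ is the $q$th elementary symmetric function of the other coordinates. Each of its monomials equals $\rho^q$ up to relabelings on both sides, and relabelings preserve $D$. Therefore $\Psi_s$ couples to $\Psi_{s'}$ only if
\begin{equation}
\chi_{D_{s'}}(k)-\chi_{D_s}(k)=\chi_I(k)-\chi_I(k+1),\qquad 1\le k<L,
\label{rule}
\end{equation}
for some $q$-element set $I\subset\{1,\dots,L\}$, where $\chi$ denotes an indicator function. The change in $h$ is $\sum_{k\in I}(L+1-2k)$, whose modulus is at most $q(L-q)$. Thus every one-site spectral function vanishes for $|\omega|>\varepsilon(2\pi q/L)$, at every temperature.

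We now turn to the time evolution $O(t)=e^{iHt}Oe^{-iHt}$ of the infinite chain, where $J_{ab}=(a-b)^{-2}$. Consider any sequence of finite chains with
\begin{equation}
\sup_{L,a}\sum_b|J^{(L)}_{ab}|<\infty,\qquad
\sum_{b\neq a}|J^{(L)}_{ab}-(a-b)^{-2}|\to0\quad\text{for each }a .
\label{limit}
\end{equation}
For local $O$ and real $t$, the operators $O(t)$ converge in norm to a limit that does not depend on the sequence. The argument is standard \cite{br}. The $r$-fold commutators of $H$ with $O$ converge, and are bounded by $c_O\,c^r r!$ with $c$ independent of $O$ and $L$. This gives convergence at short times, and isometry and the group law extend it to all times. The rings (\ref{ham}), labeled symmetrically about the origin, satisfy (\ref{limit}).

The solution is built from the propagator of a single particle. Let
\begin{equation}
u_j(t)=\int_0^{2\pi}\frac{dk}{2\pi}\,e^{ikj-i\varepsilon(k)t},\qquad
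G_{ab}(\eta)=\sum_{l\in\mathbb Z}\frac{\overline{u_{l-a}(t)}\,u_{l-b}(t)}{\eta-l}.
\end{equation}
For a finite set $S$ of sites, let $G_S=(G_{ab})_{a,b\in S}$ and $F_j(S)=\Res_{\eta=j}\det G_S(\eta)$. A path $\gamma=(b_0,\dots,b_\ell)$, with $\ell\ge0$, is a sequence of distinct sites, and we use the same letter for its set of sites. For sites at positions $x_a$, with $x_{ab}=x_a-x_b$, put
\begin{equation}
W(\gamma)=\prod_{r=1}^{\ell}\frac1{x_{b_rb_{r-1}}},\qquad
\Pi_\gamma=\Pi_{b_\ell b_{\ell-1}}\cdots\Pi_{b_1b_0}.
\end{equation}
On the infinite chain, $x_a=a$. We shall prove that, for every one-site operator $Y$ and every real $t$,
\begin{equation}
Y_j(t)=\sum_{\ell\ge0}(it)^\ell\sum_{\gamma=(b_0,\dots,b_\ell)}
W(\gamma)\,F_j(\gamma)\;\Pi_\gamma Y_{b_0},
\label{main}
\end{equation}
and that the series converges absolutely in norm. The coefficients do not depend on $m$, $n$ or $Y$. Although $H$ generates all permutations, only single cycles appear.

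The proof has three steps. We first solve a finite nonuniform chain by a Lax matrix, then invert that matrix, and finally take the limit.

For the first step we adapt the quantum Lax pair and the projection method \cite{lax}, which also underlie Ref.~\cite{be}. Take finitely many distinct $x_a$ and $J_{ab}=x_{ab}^{-2}$. Define Hermitian matrices with operator entries by ${\cal X}={\rm diag}(x_a)$ and
\begin{equation}
{\cal H}_{aa}=H+\sum_{c\ne a}\frac{\Pi_{ac}}{x_{ac}^2},\quad
{\cal H}_{ab}=-\frac{\Pi_{ab}}{x_{ab}^2},\quad
{\cal P}_{aa}=0,\quad {\cal P}_{ab}=\frac{i\,\Pi_{ab}}{x_{ab}}\qquad(a\ne b).
\end{equation}
Since ${\cal H}_{aa}$ does not involve site $a$, we have $\sum_b{\cal H}_{ab}Y_b=Y_aH$. Also $\sum_a{\cal H}_{ab}=H$. With ${\cal X}(t)=e^{i{\cal H}t}{\cal X}e^{-i{\cal H}t}$, these two relations imply
\begin{equation}
\sum_a\frac{Y_a(t)}{\eta-x_a}=\sum_{a,b}\big[(\eta-{\cal X}(t))^{-1}\big]_{ab}\,Y_b .
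\label{proj}
\end{equation}
The equations of motion are
\begin{equation}
i[{\cal H},{\cal X}]={\cal P},\qquad
i[{\cal H},{\cal P}]_{ab}=-2\delta_{ab}\sum_{c\ne a}x_{ac}^{-3}.
\label{eom}
\end{equation}
Only the off-diagonal part of the second needs comment. Each third site $c$ contributes to it a multiple of $\Pi_{ac}\Pi_{cb}=\Pi_{ab}\Pi_{ac}=\Pi_{bc}\Pi_{ab}$, with coefficient proportional to
\[
\frac1{x_{ab}}\Big(\frac1{x_{ac}^2}-\frac1{x_{cb}^2}\Big)
+\frac{x_{ac}-x_{cb}}{x_{ac}^2x_{cb}^2}=0 .
\]

We choose the sites as in the Polychronakos-Frahm chain \cite{pf}. For odd $L$, let $\zeta_a$, $|a|\le(L-1)/2$, be the zeros of the $L$th Hermite polynomial in increasing order. They obey $\sum_{c\ne a}(\zeta_a-\zeta_c)^{-3}=\zeta_a/2$ \cite{zeros}. Put $\Omega=\pi^2/(2L+1)$ and $x_a=\zeta_a/\sqrt\Omega$. Then (\ref{eom}) gives $i[{\cal H},{\cal P}]=-\Omega^2{\cal X}$, so that
\begin{equation}
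{\cal X}(t)={\cal X}\cos\Omega t+\tau{\cal P},\qquad \tau=\frac{\sin\Omega t}{\Omega}.
\label{osc}
\end{equation}
The $x_a$ are the zeros of an odd solution of $f''+(\pi^2-\Omega^2x^2)f=0$. Sturm comparison gives $|x_{ab}|\ge|a-b|$. As $L\to\infty$ the solution, suitably normalized, tends locally to $\sin\pi x$ together with its derivative, so $x_a\to a$. These chains therefore satisfy (\ref{limit}).

The second step is the essential one. Let ${\cal L}$ be $\tau{\cal P}$ plus any real diagonal matrix, on a finite set $\Lambda$ of sites. For nonreal $\eta$ put ${\cal G}^\Lambda=(\eta-{\cal L})^{-1}$, and let $G^\Lambda$ be the numerical resolvent obtained by setting every $\Pi_{ab}$ in ${\cal L}$ equal to $1$. We claim that
\begin{equation}
{\cal G}^\Lambda_{ab}=\sum_{\gamma\subset\Lambda:\ b_0=b,\ b_\ell=a}
(i\tau)^\ell\,W(\gamma)\,\det G^\Lambda_\gamma\;\Pi_\gamma .
\label{paths}
\end{equation}
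For numerical matrices this is Feenberg's expansion \cite{feenberg}. What has to be shown is that it survives for noncommuting entries, and in particular that ${\cal G}^\Lambda_{bb}$ is a number.

We use induction on $|\Lambda|$, the case of one site being trivial. Let $\Lambda'=\Lambda\setminus\{b\}$. Block inversion gives
\begin{align}
({\cal G}^\Lambda_{bb})^{-1}&=\eta-{\cal L}_{bb}
-\sum_{c,c'\in\Lambda'}{\cal L}_{bc'}\,{\cal G}^{\Lambda'}_{c'c}\,{\cal L}_{cb},\label{schur}\\
{\cal G}^\Lambda_{ab}&=\sum_{c\in\Lambda'}{\cal G}^{\Lambda'}_{ac}\,{\cal L}_{cb}\,{\cal G}^\Lambda_{bb}
\qquad(a\ne b).\label{off}
\end{align}
Insert (\ref{paths}) for $\Lambda'$ in (\ref{schur}). A path $\gamma=(c_0,\dots,c_\ell)$ produces the operator $\Pi_{bc_\ell}\Pi_\gamma\Pi_{c_0b}=\Pi_\gamma$. For $\ell\ge1$ its contribution to the sum is
\begin{equation}
(i\tau)^{\ell+2}\,\Big[\det G^{\Lambda'}_\gamma\;\frac{W(\gamma)}{x_{c_0c_\ell}}\;\Pi_\gamma\Big]
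\Big(\frac1{x_{bc_\ell}}-\frac1{x_{bc_0}}\Big).
\end{equation}
Each of the three factors in the square bracket is unchanged by a cyclic rotation of $(c_0,\dots,c_\ell)$. The last factor sums to zero over the $\ell+1$ rotations. Only the terms with $\ell=0$ remain, and they contain no operators. The same calculation applies when $\Pi=1$, so ${\cal G}^\Lambda_{bb}=G^\Lambda_{bb}$. Jacobi's formula for the minors of an inverse gives $G^\Lambda_{bb}\det G^{\Lambda'}_\gamma=\det G^\Lambda_{\gamma\cup\{b\}}$. Equation (\ref{off}) now completes the induction.

For the third step we apply (\ref{paths}) to (\ref{osc}), substitute in (\ref{proj}), and take the residue at $\eta=x_j$. The result is (\ref{main}) for the finite Hermite chain, with $\tau$ in place of $t$ and $G^\Lambda$ in place of $G$. Equation (\ref{osc}) also holds when $\Pi=1$. Hence $G^\Lambda=e^{iTt}(\eta-{\cal X})^{-1}e^{-iTt}$, where $T_{ab}=-x_{ab}^{-2}$ and $T_{aa}=\sum_cx_{ac}^{-2}$. The matrices $T$ are uniformly bounded, and converge strongly on $\ell^2(\mathbb Z)$ to the convolution with symbol $\sum_{r\ne0}(1-\cos kr)/r^2=\varepsilon(k)$. For large $L$ the residue is an integral over the circle $|\eta-j|=\frac12$, on which $\|G^\Lambda\|\le4$ and $G^\Lambda_{ab}\to G_{ab}$. Every term thus converges to the corresponding term of (\ref{main}). The coefficients with $\ell=0$ are $|(e^{-iTt})_{jb}|^2$, and they converge in $\ell^1$ to $|u_{j-b}|^2$.

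It remains to dominate the terms with $\ell\ge1$. Let $e_b$ be a unit basis vector, and let $P$ be ${\cal P}$ at $\Pi=1$. Then
\[
(\eta-x_b\cos\Omega t)\,G^\Lambda e_b=e_b+\tau\,G^\Lambda Pe_b,\qquad \|Pe_b\|^2\le\pi^2/3 .
\]
So for large $L$ we have $\|G^\Lambda e_b\|\le B/(1+|b|)$ on the circle, with $B$ depending only on $j$ and $t$. By Hadamard's inequality the coefficient of a path is at most
\begin{equation}
|t|^\ell B^{\ell+1}\prod_{r=0}^\ell\frac1{1+|b_r|}\prod_{r=1}^\ell\frac1{|b_r-b_{r-1}|}.
\label{bound}
\end{equation}
Since the sites are distinct, $\prod_r(1+|b_r|)^{-1/4}\le[2^{\ell+1}/(\ell+1)!]^{1/4}$. This leaves a factor $f_b=(1+|b|)^{-3/4}$ for each site. The Cauchy-Schwarz inequality gives $\sup_b\sum_{c\ne b}f_c/|b-c|<\infty$. Young's inequality, with all exponents $3/2$, gives $\sum_{b\ne c}f_bf_c/|b-c|<\infty$. We sum over $b_\ell,\dots,b_2$ with the first bound and over $b_1,b_0$ with the second. The sum of (\ref{bound}) at fixed $\ell$ is then at most $B'^{\,\ell}/(\ell!)^{1/4}$ for some constant $B'$. Dominated convergence proves (\ref{main}).

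We can now compute observables without summing over eigenstates. Let $\langle\cdots\rangle$ be a product state in which site $b$ carries species $\alpha$ with probability $g_b^\alpha$. This includes every definite configuration of holes, spins and localons. Then
\begin{equation}
\langle E_j^{\alpha\alpha}(t)\rangle=\sum_b|u_{j-b}(t)|^2\,g_b^\alpha .
\label{density}
\end{equation}
Indeed, $\langle\Pi_\gamma E^{\alpha\alpha}_{b_0}\rangle=\sigma_\alpha^\ell\prod_{b\in\gamma}g_b^\alpha$ is unchanged by a rotation of $\gamma$. For $\ell\ge1$, so are $F_j(\gamma)$ and $W(\gamma)/(b_0-b_\ell)$, while $b_0-b_\ell$ sums to zero over rotations. Only $\ell=0$ is left in (\ref{main}). The interactions thus drop out of the densities at every time and distance.

They do not drop out of the functions $C_{ja}(t)=\langle E_j^{\alpha\beta}(t)E_a^{\beta\alpha}\rangle$ with $\alpha\ne\beta$. A path contributes to $C_{ja}$ only if it passes through $a$, say $b_r=a$. Its operator can then be written as
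\[
\Pi_{(b_r,\dots,b_\ell)}\,E_a^{\alpha\beta}\,\Pi_{(b_0,\dots,b_r)}\,E_a^{\beta\alpha}.
\]
A diagonal element of this operator vanishes unless $b_0,\dots,b_{r-1}$ carry $\beta$ and $b_r,\dots,b_\ell$ carry $\alpha$. In that case it equals $\sigma_\beta^r\sigma_\alpha^{\ell-r}$. We sum over the orders of the sites after $a$ with the identity
\[
\sum_{\text{orders}}\frac1{(c_1-a)(c_2-c_1)\cdots(c_p-c_{p-1})}=\prod_{i=1}^p\frac1{c_i-a},
\]
which follows by induction from partial fractions in $a$. The sites before $a$ similarly give $\prod(a-c)^{-1}$. Each site $c\neq a$ of the path lies either before or after $a$, so
\begin{equation}
C_{ja}(t)=g_a^\alpha\sum_{S\not\ni a}F_j(S\cup\{a\})\prod_{c\in S}\frac{it\mu_c}{c-a},
\qquad \mu_c=\sigma_\alpha g_c^\alpha-\sigma_\beta g_c^\beta ,
\label{fred}
\end{equation}
where $S$ runs over finite sets of sites.

This series can be summed when $g_b^\alpha=g^\alpha$ is uniform, which is the infinite temperature state with arbitrary densities. Then $\mu=\sigma_\alpha g^\alpha-\sigma_\beta g^\beta$ lies in $[-1,1]$. Writing $\varepsilon=\varepsilon(k)$, we shall show that
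\begin{equation}
C_{j0}(t)=g^\alpha\int_0^{2\pi}\frac{dk}{2\pi}\,e^{ikj-i\varepsilon t}\;{}_1F_1(1-\mu;2;2i\varepsilon t).
\label{kummer}
\end{equation}
By Euler's integral for ${}_1F_1$, this says that $C_{j0}=g^\alpha\int\frac{dk}{2\pi}\int d\omega\,e^{ikj-i\omega t}S_\mu(k,\omega)$, with
\begin{equation}
S_\mu(k,\omega)=\frac{\sin\pi\mu}{2\pi\mu\,\varepsilon}
\Big(\frac{\varepsilon+\omega}{\varepsilon-\omega}\Big)^{\mu}\quad\text{for }|\omega|<\varepsilon,
\label{beta}
\end{equation}
and $S_\mu=0$ otherwise. The limiting cases are $S_0=1/(2\varepsilon)$ and $S_{\pm1}=\delta(\omega\mp\varepsilon)$.

To prove (\ref{kummer}), let $A_\xi={\rm diag}\,(\xi-b)^{-1}$ on $\ell^2(\mathbb Z)$. Equation (\ref{fred}) reads
\begin{equation}
C_{j0}=g^\alpha\sum_{N\ge1}(-i\mu t)^{N-1}\Res_{\xi=0}\Res_{\eta=j}Z_N,\qquad
Z_N={\rm tr}\big[\wedge^N\!A_\xi\;\wedge^N\!G(\eta)\big].
\label{ZN}
\end{equation}
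The $Z_N$ are the coefficients of a Fredholm determinant, of a type familiar from Calogero-Moser theory \cite{wilson}. Both operators are Hilbert-Schmidt, so the trace is the integral of the product of their kernels. In the basis $e^{ibp}/\sqrt{2\pi}$, $0<p<2\pi$, and with $\zeta=e^{2\pi i\xi}$,
\[
A_\xi(p,p')=\frac{i\,e^{i\xi(p-p')}}{\zeta-1}\times
\begin{cases}1,&p>p',\\ \zeta,&p<p',\end{cases}
\qquad
G(p',p)=e^{it[\varepsilon(p')-\varepsilon(p)]}A_\eta(p',p).
\]
Thus $Z_N$ is the integral of $\det A_\xi(p_r,p'_s)\det G(p'_s,p_r)$ over $p_1<\dots<p_N$ and $p'_1<\dots<p'_N$. Unless the two sequences interlace, two rows or two columns are proportional. If they do interlace, the matrix of $1$'s and $\zeta$'s has determinant $(1-\zeta)^{N-1}$ for $p_1'<p_1$, and $\zeta(\zeta-1)^{N-1}$ for $p_1<p_1'$. In both cases the integrand is
\[
-\frac{e^{i\xi k+i\eta(2\pi-k)}\,e^{-it\Delta}}{(e^{2\pi i\xi}-1)(e^{2\pi i\eta}-1)},
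\qquad \Delta=\sum_r[\varepsilon(p_r)-\varepsilon(p'_r)],
\]
where $k\in(0,2\pi)$ equals $\sum_r(p_r-p_r')$ modulo $2\pi$. Its double residue is $e^{-ikj-it\Delta}/4\pi^2$.

Put $k'=2\pi-k$, so that $kk'=2\varepsilon$. For $p'_1<p_1$ we substitute
\[
p_r-p'_r=k\lambda_r,\qquad p'_r=k(\lambda_1+\dots+\lambda_{r-1})+k'v_r,
\]
where $\lambda_r>0$, $\sum\lambda_r=1$ and $0<v_1<\dots<v_N<1$. The measure becomes $k^{N-1}k'^N dk\,d\lambda\,dv$, with $d\lambda=d\lambda_1\cdots d\lambda_{N-1}$. Since $\varepsilon'(p)=\pi-p$, we get $\Delta=\varepsilon\,(1-2\lambda\cdot v)$. By symmetry we may integrate $v$ over the unit cube and divide by $N!$. For $p_1<p'_1$, the roles of $k$ and $k'$ are exchanged and $\Delta$ changes sign. The substitution $v_r\to1-v_r$ restores the sign. The two Jacobians add up to $2\pi(2\varepsilon)^{N-1}$. With $y=2i\varepsilon t$, Eq.~(\ref{ZN}) becomes
\[
C_{j0}=g^\alpha\int_0^{2\pi}\frac{dk}{2\pi}\,e^{-ikj-i\varepsilon t}
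\sum_{N\ge1}\frac{(-\mu y)^{N-1}}{N!}\int d\lambda\int_{[0,1]^N}dv\;e^{y\lambda\cdot v}.
\]
Expanding the exponential and using Dirichlet's integral, we find
\[
\int d\lambda\int dv\;e^{y\lambda\cdot v}
=\sum_{M\ge N}\frac{y^{M-N}}{(M-1)!}\,[z^M]\big(-\ln(1-z)\big)^N,
\]
where $[z^M]$ extracts a Taylor coefficient. The sum over $N$ converges absolutely, and equals
\[
\sum_{M\ge1}\frac{y^{M-1}}{(M-1)!}\,[z^M]\frac{1-(1-z)^\mu}{\mu}
=\sum_{M\ge1}\frac{(1-\mu)_{M-1}\,y^{M-1}}{(M-1)!\,M!}={}_1F_1(1-\mu;2;y).
\]
The change $k\to2\pi-k$ now gives (\ref{kummer}).

For the extended Hubbard model, let $n_\uparrow$ and $n_\downarrow$ be the electron densities. Equation (\ref{beta}) gives the spin flip spectrum, $(\alpha,\beta)=(\uparrow,\downarrow)$, with $\mu=n_\downarrow-n_\uparrow$. It gives the pair spectrum, $(\alpha,\beta)=(0,2)$, with $\mu=1-n_\uparrow-n_\downarrow$. The electron operator is $c_\uparrow=E^{0\uparrow}+E^{\downarrow2}$. Its two terms have $\mu=1-n_\downarrow$ and $\mu=-n_\downarrow$, and the cross terms vanish because the number of each species is conserved. The state is stationary and $S_{-\mu}(k,-\omega)=S_\mu(k,\omega)$, so the opposite operator order only replaces the weight $g^\alpha$ by $g^\beta$. The spectral function of $\langle\{c_{j\uparrow}(t),c^\dagger_{0\uparrow}\}\rangle$ is therefore $(1-n_\downarrow)S_{1-n_\downarrow}+n_\downarrow S_{-n_\downarrow}$. For $0<n_\downarrow<1$ this is
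\begin{equation}
{\cal A}_\uparrow(k,\omega)=\frac{\sin\pi n_\downarrow}{\pi}\,
(\varepsilon+\omega)^{-n_\downarrow}(\varepsilon-\omega)^{n_\downarrow-1},
\qquad|\omega|<\varepsilon(k).
\label{electron}
\end{equation}
The electron has no quasiparticle pole. It has two edge singularities, whose exponents are fixed by the density of the opposite spin.

The charge and longitudinal spin correlations follow from (\ref{density}) by conditioning on the species at the origin:
\begin{equation}
\langle E_j^{\alpha\alpha}(t)E_0^{\beta\beta}\rangle-g^\alpha g^\beta
=g^\alpha(\delta_{\alpha\beta}-g^\beta)\,|u_j(t)|^2 .
\end{equation}
By the term $N=1$ above, the Fourier transform of $|u_j|^2$ is $\sin(\varepsilon t)/(\varepsilon t)$. These spectra are thus exactly flat on $|\omega|<\varepsilon(k)$. For $SU(2)$ and small $k$, this confirms the infinite temperature prediction of Ref.~\cite{bh}. Setting $k=\kappa/t$ shows that the distribution of $j/t$ under $|u_j|^2$ becomes uniform on $[-\pi,\pi]$ as $t\to\infty$. By (\ref{density}), the linear profile predicted there for weak domain walls therefore holds for a wall of any height between two such states. At the other end of the Brillouin zone, the staggered magnetization of a N\'eel state is exactly $\sin(\pi^2t/2)/(\pi^2t/2)$ times its initial value.

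In summary, the explicit eigenstates of the long range extended Hubbard model have been extended from a Jastrow family to a complete orthogonal basis with known norms. The Heisenberg equations of the infinite chain have been solved for all one-site operators. This gives the density profiles evolving from any configuration, and the one-site spectral functions at infinite temperature and any filling. The arguments hold for every $SU(m|n)$. We have not evaluated the spectral functions at finite temperature. There Eq.~(\ref{rule}) bounds their support, and Eq.~(\ref{main}) reduces them to static averages involving a single cyclic permutation.

\end{document}
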